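\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Wildon.

1. Two different partitions label equal rows of the $p$-modular
decomposition matrix of $S_n$ precisely when $p=2$ and the partitions are
conjugate. The hard case is $p=2$. Here a difference of two squares replaces
both the calculation of structure constants and the system of linear
equations in the original proof.

2. Over an algebraically closed field of odd characteristic, the Specht
modules that decompose over $A_n$ are the simple ones with self-conjugate
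labels. Our proof of this needs no results on character values.
\end{abstract}

\title[Equal rows in decomposition matrices]
{Equal rows in decomposition matrices of symmetric groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\thispagestyle{empty}

\section{Introduction}

This paper simplifies the proofs of the two theorems on modular
representations of symmetric groups established by Wildon in~\cite{Wildon}.
The longest argument in that paper answers the following question.

\begin{question}
How much of an ordinary irreducible character of $S_n$ can be recovered from
its values on the permutations of odd order?
\end{question}

The answer is all of it, up to multiplication by the sign character. Wildon
proves this by constructing generators for the centre of $\Q A_n$. He finds
the exact coefficients of a family of classes in the product of two cycle
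sums \cite[Lemma~2.4 and \S 2.3]{Wildon}, and then solves a system of linear
equations formed from these coefficients \cite[Proposition~2.5]{Wildon}.

Neither step is needed. Given a pair of characters forming a counterexample,
we compare the first both with the second and with the sign twist of the
second. Suppose that the shortest cycles revealing a difference have lengths
$r$ and $t$, respectively. A difference of two squares shows that, among the
classes of even permutations moving at most $r+t$ points, the two characters
disagree on \emph{exactly one}, namely the class of type $(r,t)$. We are left
with one equation in one unknown, and need only know that its coefficient is
non-zero. This is seen by multiplying two permutations.

We now state the two theorems.

\subsection{Decomposition matrices}

For a partition $\lambda$ of $n$, let $\lambda'$ be its conjugate,
$S^\lambda$ its Specht module and $\chi^\lambda$ its ordinary character, as
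in~\cite{James}. Row $\lambda$ of the decomposition matrix $D_p(n)$ lists the
multiplicities of the simple modules as composition factors of $S^\lambda$ in
characteristic~$p$. The main theorem, \cite[Theorem~1.2]{Wildon}, is deduced
in \S 3 from the results of~\S 2.

\begin{theorem}[Wildon]\label{Thm:Rows}
Let $p$ be a prime and let $\lambda$, $\mu$ be partitions of~$n$.
\begin{enumerate}
\item[(i)] For $p>2$, rows $\lambda$ and $\mu$ of $D_p(n)$ are equal if and
only if $\lambda=\mu$.
\item[(ii)] For $p=2$, they are equal if and only if
$\lambda\in\{\mu,\mu'\}$.
\end{enumerate}
\end{theorem}

\noindent\emph{Remarks on Theorem \emph{\ref{Thm:Rows}}.}

\begin{enumerate}
\item The use of central characters and of induction on the number of moved
points comes from~\cite{Wildon}. So does the product used for part~(i), where
we have only recast Wildon's argument in terms of a least counterexample.
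The new argument is the one for part~(ii), in \S 2.3.

\item That cycle sums generate the centre of $\Q S_n$ goes back to
Kramer~\cite{Kramer}. The triangular form of this fact, equation
\eqref{eq:tri} below, appears in the proof of
\cite[Proposition~2.1(i)]{Wildon}; we include its proof. Lee~\cite{Lee} has
studied the resulting relations between character values in detail.

\item McDowell~\cite{McDowell} extended the method of generating sets to
alternating groups and to spin characters. Fayers and McDowell
\cite[\S 1.1]{FM} observed that Wildon's argument also applies to
proportional rows. The same is true of ours.
\end{enumerate}

\subsection{Restriction to the alternating group}

The second theorem is \cite[Theorem~1.3]{Wildon}. We make explicit the
assumption $n\ge 2$, which ensures that $A_n$ has index~$2$.

\begin{theorem}[Wildon]\label{Thm:Res}
Let $\lambda$ be a partition of $n\ge 2$. Over an algebraically closed field
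of odd characteristic, the restriction of $S^\lambda$ to $A_n$ is
decomposable if and only if $\lambda=\lambda'$ and $S^\lambda$ is simple.
\end{theorem}

\noindent\emph{Remark on Theorem \emph{\ref{Thm:Res}}.}
The original proof uses relative projectivity and a further generating set
for the centre of $\Q S_n$. The proof in \S 4 uses neither, and is
independent of \S 2 and \S 3. As in~\cite{Wildon}, it turns on whether
$S^\lambda\cong S^\lambda\otimes\sgn$.

\section{Results on central characters}

Fix $n$. A \emph{type} is a partition $\nu=(\nu_1,\ldots,\nu_k)$, possibly
empty, whose parts are all at least $2$. Its \emph{support} is
$|\nu|=\nu_1+\cdots+\nu_k$, and its \emph{sign} is that of a permutation
whose non-trivial cycles have these lengths. Let $s_\nu\in\Q S_n$ be the sum
of all such permutations, so that $s_\nu=0$ if $|\nu|>n$. We abbreviate
$s_{(i)}$ to~$s_i$. Permutations are composed from left to right. An
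\emph{$\ell'$-class} is a conjugacy class of elements whose order is not
divisible by~$\ell$.

The centre $Z(\Q S_n)$ acts by scalars on the irreducible representation
with character $\chi^\lambda$. This defines an algebra homomorphism
$\omega_\lambda:Z(\Q S_n)\to\Q$, the \emph{central character}. If $g$ lies in
the class $C$ of type $\nu$, then taking traces gives
\begin{equation}\label{eq:cent}
\omega_\lambda(s_\nu)=|C|\,\chi^\lambda(g)/\chi^\lambda(1).
\end{equation}
In particular, different partitions have different central characters.

Throughout this section $\lambda$ and $\mu$ are partitions of $n$, and
\[
\delta=\omega_\lambda-\omega_\mu,\qquad
x_i=\omega_\lambda(s_i),\qquad y_i=\omega_\mu(s_i)\qquad(i\ge 2).
\]
The kernel of $\delta$ is closed under multiplication, since it is the set on
which two algebra homomorphisms agree.

\subsection{Products of cycle sums}

Put $\pi_\nu=s_{\nu_1}\cdots s_{\nu_k}$, so that
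\[
\delta(\pi_\nu)=x_{\nu_1}\cdots x_{\nu_k}-y_{\nu_1}\cdots y_{\nu_k}.
\]
A product of cycles of lengths $\nu_1,\ldots,\nu_k$ has type $\nu$ if the
cycles are disjoint, and moves fewer than $|\nu|$ points if they are not.
Hence, for some $c_\nu>0$,
\begin{equation}\label{eq:tri}
\pi_\nu=c_\nu s_\nu+
(\text{class sums of the same sign and smaller support}).
\end{equation}
By induction the $\pi_\nu$ span $Z(\Q S_n)$. Thus a central character is
determined by its values on the~$s_i$.

\begin{lemma}\label{Lemma:Tri}
Let $\nu$ be a type, and let $T$ be the set of all other types with the same
sign as $\nu$ and support at most $|\nu|$. If $\delta(\pi_\nu)\ne0$ and
$\delta(\pi_\rho)=0$ for all $\rho\in T$, then $\delta(s_\nu)\ne0$ and
$\delta(s_\rho)=0$ for all $\rho\in T$.
\end{lemma}

\begin{proof}
Induction on $|\rho|$, using \eqref{eq:tri}, gives $\delta(s_\rho)=0$ for
$\rho\in T$. Then \eqref{eq:tri} gives
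$c_\nu\delta(s_\nu)=\delta(\pi_\nu)\ne0$.
\end{proof}

\subsection{Values on $\ell'$-classes for $\ell>2$}

\begin{proposition}\label{Prop:Large}
Let $\ell>2$ be an integer. If $\omega_\lambda$ and $\omega_\mu$ agree on all
$\ell'$-class sums, then $\lambda=\mu$.
\end{proposition}

\begin{proof}
If not, there is a least $r$ with $x_r\ne y_r$, and $\ell$ divides $r$. Any
type other than $(r)$ of support at most $r$ has all its parts less than $r$,
so Lemma~\ref{Lemma:Tri} applies with $\nu=(r)$.

As $\ell$ does not divide $2(r-1)$, the map $\delta$ vanishes on $s_2$,
$s_{r-1}$ and $s_{(r-1,2)}$. The product of an $(r-1)$-cycle and a
transposition has the sign of an $r$-cycle, and either has type $(r-1,2)$ or
moves at most $r$ points. Therefore
\[
0=\delta(s_{r-1}s_2)=a\,\delta(s_r),
\]
where $a$ is the coefficient of $s_r$ in $s_{r-1}s_2$. But
$\delta(s_r)\ne0$, and $a>0$ because
$(1,\ldots,r-1)(1,r)=(1,\ldots,r)$. This is a contradiction.
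\end{proof}

\subsection{Values on classes of odd order}

\begin{proposition}\label{Prop:Two}
If $\omega_\lambda$ and $\omega_\mu$ agree on all $2'$-class sums, then
$\lambda\in\{\mu,\mu'\}$.
\end{proposition}

\begin{proof}
Suppose not. We have $x_i=y_i$ for all odd $i$. Moreover
$\omega_{\mu'}(s_i)=(-1)^{i-1}y_i$, because $\chi^{\mu'}=\chi^\mu\sgn$ (see
\cite[6.6]{James}). Since $\omega_\lambda$ is neither $\omega_\mu$ nor
$\omega_{\mu'}$, there are a least even $r$ and a least even $t$ such that
\[
x_r-y_r\ne0,\qquad x_t+y_t\ne0.
\]
Put $m=r+t$, and let $\nu$ be the type with two parts, $r$ and~$t$.

For even $i,j\ge2$ with $i+j\le m$, consider the identity
\[
2(x_ix_j-y_iy_j)=(x_i-y_i)(x_j+y_j)+(x_j-y_j)(x_i+y_i).
\]
By the choice of $r$ and $t$, the first product on the right is non-zero
exactly when $(i,j)=(r,t)$, and the second exactly when $(j,i)=(r,t)$. If
both are non-zero then $i=j$ and they are equal. So in this range
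\begin{equation}\label{eq:pair}
x_ix_j\ne y_iy_j\iff\{i,j\}=\{r,t\}.
\end{equation}
In particular $\delta(\pi_\nu)\ne0$. Let $\rho\ne\nu$ be a type of sign $+1$
and support at most~$m$. Its even parts can be grouped into pairs. No pair is
$\{r,t\}$, since this would leave no room for any other part. Hence
$\delta(\pi_\rho)=0$, by \eqref{eq:pair} and the equalities $x_i=y_i$ for odd
$i$. Lemma~\ref{Lemma:Tri} now shows that $\delta(s_\rho)=0$ for all such
$\rho$, while $\delta(s_\nu)\ne0$. The last statement forces $m\le n$.

Now multiply an $(m-1)$-cycle by a $3$-cycle. If they share at most one
point, the product has type $(m-1,3)$ or $(m+1)$, and so has odd order.
Otherwise it is an even permutation moving at most $m$ points. As $\delta$
vanishes on $s_{m-1}$ and $s_3$, it follows that
\[
0=\delta(s_{m-1}s_3)=a\,\delta(s_\nu),
\]
where $a$ is the coefficient of $s_\nu$ in $s_{m-1}s_3$. But $a>0$, because
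\[
(1,2,\ldots,m-1)\,(1,m,r+1)=(1,\ldots,r)\,(r+1,\ldots,m).
\]
This is a contradiction.
\end{proof}

The hypothesis was used only for the types $(k)$ and $(k,3)$ with $k$ odd.
Counting the identity, this gives, for $n\ge4$, a set of just $n-2$ classes
of odd order whose character values determine $\lambda$ up to conjugation.

\section{Application to decomposition matrices}

\begin{proof}[Proof of Theorem~\ref{Thm:Rows}]
The irreducible Brauer characters are linearly independent, and row $\lambda$
of $D_p(n)$ expresses the restriction of $\chi^\lambda$ to the $p'$-classes
in terms of them (see \cite[Chapter~2]{Navarro}). So rows $\lambda$ and $\mu$
are equal exactly when $\chi^\lambda$ and $\chi^\mu$ agree on the
$p'$-classes.

These classes include the identity. Hence, by \eqref{eq:cent}, if the rows
are equal, or merely proportional, then $\omega_\lambda$ and $\omega_\mu$
agree on the $p'$-class sums. Proposition~\ref{Prop:Large} gives
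$\lambda=\mu$ when $p>2$, and Proposition~\ref{Prop:Two} gives
$\lambda\in\{\mu,\mu'\}$ when $p=2$. Conversely, permutations of odd order
are even, so $\chi^\mu$ and $\chi^{\mu'}=\chi^\mu\sgn$ agree on the
$2'$-classes.
\end{proof}

Since $\ell$ need not be prime in Proposition~\ref{Prop:Large}, our two
propositions also supply the results on character values from which Wildon
derives the analogue for Hecke algebras \cite[Theorem~3.2]{Wildon}. His
result for alternating groups \cite[Theorem~3.3]{Wildon} can likewise be
obtained without generators for $Z(\Q A_n)$.

\begin{corollary}[Wildon]
No two rows of the $2$-modular decomposition matrix of $A_n$ are equal.
\end{corollary}

\begin{proof}
We may assume $n\ge2$. Let $\chi$ and $\psi$ be irreducible characters of
$A_n$ that agree on elements of odd order, lying under $\chi^\lambda$ and
$\chi^\mu$ respectively. For $g\in A_n$, Clifford's theorem gives
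\[
\frac{\chi^\lambda(g)}{\chi^\lambda(1)}
=\frac{\chi(g)+\chi(g^{(1,2)})}{2\chi(1)},
\]
and similarly for $\chi^\mu$ and $\psi$. By Proposition~\ref{Prop:Two},
$\lambda\in\{\mu,\mu'\}$, so $\chi$ and $\psi$ are conjugate under $S_n$.
They can therefore differ only on those classes of $S_n$ that split in $A_n$.
Such classes consist of elements of odd order (see \cite[\S 5.1]{FH}), so
$\chi=\psi$.
\end{proof}

\section{Specht modules over the alternating group}

Let $F$ be an algebraically closed field of odd characteristic, and let
$n\ge2$. We use the following standard facts from~\cite{James}, in which
$\star$ denotes duality.

\begin{enumerate}
\item[(a)] Over any field, $S^\lambda$ is a submodule of the permutation
module $M^\lambda$ on $\lambda$-tabloids, and is obtained by extending
scalars from a lattice $S^\lambda_\Z$ in $S^\lambda_\Q$ (Chapters 4 and~8).
\item[(b)] $S^\lambda\otimes\sgn\cong(S^{\lambda'})^\star$ (Theorem~8.15).
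\item[(c)] Every simple $FS_n$-module is self-dual (Theorem~11.5).
\item[(d)] $\End_{FS_n}(S^\lambda)=F$ (Corollary~13.17).
\end{enumerate}

The count in the next proof is that of James's Basic Combinatorial Lemma
\cite[3.7]{James}, and the passage from self-duality to simplicity follows
\cite[23.1]{James}.

\begin{lemma}\label{Lemma:Twist}
Over $F$, we have $S^\lambda\cong S^\lambda\otimes\sgn$ if and only if
$\lambda=\lambda'$ and $S^\lambda$ is simple.
\end{lemma}

\begin{proof}
The `if' direction follows from (b) and (c). Suppose, then, that
$S^\lambda\cong S^\lambda\otimes\sgn$. Let $Y$ be the stabiliser of a
$\lambda$-tabloid. By (a) and Frobenius reciprocity, $Y$ fixes a non-zero
vector of $S^\lambda_\Q$. Scaling it to be primitive in $S^\lambda_\Z$ and
reducing, we obtain a non-zero $Y$-fixed vector of $S^\lambda$. The
isomorphism now gives a non-zero $v\in S^\lambda\subseteq M^\lambda$ on which
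$Y$ acts by the sign character.

Choose a tabloid with non-zero coefficient in $v$. As $-1\ne1$ in $F$, no
transposition in $Y$ fixes this tabloid, so each of its rows meets each orbit
of $Y$ on $\{1,\ldots,n\}$ at most once. Counting the points in the $k$
largest orbits gives
\[
\lambda_1+\cdots+\lambda_k\le\sum_i\min(k,\lambda_i)
=\lambda'_1+\cdots+\lambda'_k
\]
for every $k$. By (b), both $S^{\lambda'}$ and $S^{\lambda'}\otimes\sgn$ are
isomorphic to $(S^\lambda)^\star$. So the same argument applies to
$\lambda'$, and gives the reverse inequalities. Hence $\lambda=\lambda'$, and
$S^\lambda$ is self-dual.

If $D$ is a simple submodule of $S^\lambda$, then by (c) there is an
endomorphism
\[
S^\lambda\cong(S^\lambda)^\star\twoheadrightarrow D^\star\cong D
\hookrightarrow S^\lambda
\]
with image $D$. By (d) it is a scalar, so $D=S^\lambda$.
\end{proof}

What remains is a standard argument for subgroups of index~$2$.

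\begin{proof}[Proof of Theorem~\ref{Thm:Res}]
Conjugation by $(1,2)$ splits $\End_{FA_n}(S^\lambda)$ into eigenspaces for
$+1$ and $-1$. By (d), each element of this algebra is therefore of the form
$c+\theta$, where $c\in F$ and $\theta$ is an $FS_n$-homomorphism
$S^\lambda\to S^\lambda\otimes\sgn$. Again by (d), $\theta^2$ is a scalar.

If no such $\theta$ is invertible, then always $\theta^2=0$, and $c+\theta$
has just one eigenvalue. The only idempotents are then $0$ and $1$, so the
restriction is indecomposable. If some $\theta$ is invertible, we may scale
it so that $\theta^2=1$. It is not a scalar, since it anticommutes with
$(1,2)$, so its two eigenspaces decompose the restriction. Thus the
restriction is decomposable exactly when
$S^\lambda\cong S^\lambda\otimes\sgn$, and Lemma~\ref{Lemma:Twist} finishes
the proof.
\end{proof}

\end{document}
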